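# Two-loop ALP contribution to the Strong CP problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the two-loop contribution to $\bar\theta$ of an axion-like particle (ALP) with derivative couplings to quarks, at leading order in the down-type Yukawa couplings. For down-type couplings and $m_a\lesssim30$ GeV it exceeds the known one-loop result, because $W$ exchange trades powers of the bottom mass for powers of the top mass. With equal inputs and a cutoff of $10^6$ GeV, the neutron EDM bounds on CP-odd $d$–$b$ and $s$–$b$ couplings improve by a factor of about 30 at $m_a=5$ GeV and about 100 at $m_a=1$ GeV. The new term also constrains purely right-handed couplings and sub-GeV ALPs. Its double logarithm is derived in two independent ways, and its leading QCD logarithms are resummed.

## I. Introduction

An ALP with flavour-changing derivative couplings to quarks brings new CP-violating phases, which are probed by the neutron electric dipole moment (nEDM) [1]. The induced quark electric and chromoelectric dipole moments (qEDMs and cEDMs) were computed in Ref. [2]. Enguita, Gavela, Grinstein and Quílez [3] then showed that, without a Peccei–Quinn (PQ) symmetry, the one-loop shift of $\bar\theta$ is much more important. They bounded six products of a left-handed and a right-handed coupling, for $m_a\gtrsim1$ GeV.

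Several related results are available. The one-loop running is known for the ALP couplings [4], for the dimension-six operators that an ALP generates [5], and for the mixing among those operators [6]. The effect of dimension-six operators on $\bar\theta$ has been studied in other settings [7–9]. Ref. [10] analysed the contributions to $\bar\theta$ that are not captured by quark mass phases. To our knowledge, the electroweak two-loop ALP contribution to $\bar\theta$ has not been computed.

In this work we show that it is the dominant one for light ALPs coupled to down-type quarks. That a second loop can win by avoiding light fermion masses is an idea due to Bjorken and Weinberg and to Barr and Zee [11]. Here it operates on an open quark line, and it follows from $SU(2)_L$ invariance.

## II. Set-up: ALP Lagrangian and chiral enhancement

Below a cutoff $\Lambda\lesssim4\pi f_a$, we add to the Standard Model (SM) an ALP of mass $m_a$ with the interactions considered in Ref. [3],

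$$
\mathcal L\supset\frac{\partial_\mu a}{f_a}\left(\bar Q_L\gamma^\mu C_QQ_L+\bar u_R\gamma^\mu C_{u_R}u_R+\bar d_R\gamma^\mu C_{d_R}d_R\right). \tag{1}
$$

The $C$'s are hermitian matrices in flavour space. We write the mass terms as $-\bar q_LM_qq_R$, with $M_q=vY_q/\sqrt2$ and $q=u,d$, and define

$$
Z_q=Y_qY_q^\dagger,\qquad R_q=Y_qC_{q_R}Y_q^{-1},\qquad A_q=R_q-C_Q. \tag{2}
$$

The rotation $\psi\to e^{iaC_\psi/f_a}\psi$ leads to the chirality-flip basis. There $M_q$ is replaced by

$$
e^{-iaC_Q/f_a}M_q\,e^{iaC_{q_R}/f_a}=M_q+a\,\Gamma_q+\mathcal O(a^2),\qquad \Gamma_q=\frac{i}{f_a}A_qM_q. \tag{3}
$$

A correction $\Delta M_q$ to the masses shifts $\bar\theta$ by

$$
\Delta\bar\theta=\sum_q\operatorname{Im}\operatorname{Tr}\left(\Delta M_q\,M_q^{-1}\right). \tag{4}
$$

In the mass basis $R_q^{ji}=(m_j/m_i)C_{q_R}^{ji}$, so Eq. (4) has poles in the light quark masses. We keep only these *chirally enhanced* terms, and write $\doteq$ for equality up to terms without such a pole. By chiral symmetry, the omitted terms carry $m_im_j$ in place of $m_j/m_i$.

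The one-loop result of Ref. [3] is, up to an overall sign that does not affect the bounds,

$$
\Delta\bar\theta^{(1)}\simeq-\frac1{16\pi^2}\sum_q\sum_{i<j}\frac{m_j}{m_i}X_q^{ij}\,(m_a^2+\hat m_j^2)L_j,\qquad X_q^{ij}\equiv\frac{\operatorname{Im}(C_Q^{ij}C_{q_R}^{ji})}{f_a^2}. \tag{5}
$$

Here $L_j=\ln[\Lambda^2/\max(m_a^2,m_j^2)]$, and $\hat m_j^2$ is the running mass squared averaged over this logarithm. The couplings are taken in the mass basis of the sector $q$.

For a light ALP, the term $X_d^{13}$ scales as $m_b^3/m_d$. Each ALP vertex supplies one power of $m_b$, and the internal chirality flip supplies the third. However, $C_Q^{13}$ also couples the ALP to $\bar u_Lt_R$, with strength $m_t/f_a$. Exchanging a $W$ boson makes this vertex available. As derived next, the effect is

$$
(m_a^2+\hat m_b^2)L_b\;\longrightarrow\;(m_a^2+\hat m_b^2)L_b+\frac{y_t^2m_t^2}{32\pi^2}L^2,\qquad L\equiv\ln\frac{\Lambda^2}{m_t^2}. \tag{6}
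$$

The coefficient $y_t^2m_t^2/32\pi^2\simeq74\ \text{GeV}^2$ is already larger than $m_b^2$, before counting the extra logarithm.

## III. Computation of the two-loop contribution to $\bar\theta$

We compute $\Delta M_d$ at zero external momentum and first order in $Y_d$, which neglects corrections of relative order $m_b^2/m_W^2$. We use the chirality-flip basis, unitary gauge and $d=4-2\epsilon$, and assume $m_a\lesssim m_t$.

At this order the down-type quarks flip chirality only once. If the flip occurs through $M_d$, then $M_d^{-1}$ cancels in Eq. (4). An enhanced term therefore requires the flip to occur at an ALP vertex, which leaves three possibilities.

1. The $a^2$ vertex closes on itself. This is a shift of $Y_d$, already counted at one loop. Dressing it with one SM loop does not change $\bar\theta$ [12].
2. The ALP leaves $\Gamma_d$ and ends on a closed fermion loop. Then $\Delta M_dM_d^{-1}\propto A_d$. The coefficient is real, since it involves only flavour-diagonal couplings, which conserve CP. As $\operatorname{Tr}A_d$ is also real, there is no contribution.
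3. The ALP leaves $\Gamma_d$ and ends on the open quark line. It must end at $\Gamma_u$, because a second $\Gamma_d$ costs further powers of $Y_d$.

The anomalous vertices generated by the rotation in Eq. (3) contribute only at three-loop order. One diagram remains, with quark line

$$
d_R\xrightarrow{\ \text{emit }a\ }d_L(k)\xrightarrow{\ \text{emit }W\ }u_n(p)\xrightarrow{\ \text{absorb }a\ }u_l(q)\xrightarrow{\ \text{absorb }W\ }d_L,
$$

where $p=q+k$. Let $P_n$ project onto the up-type mass eigenstate $n$. Define $N_{ln}=P_l\Gamma_uM_u^\dagger P_n$ and $\bar N_{ln}=P_lM_u\Gamma_u^\dagger P_n$. The Feynman rules give

$$
\Delta M_d=\frac{g^2}{2}\sum_{l,n}\int_{k,q}\frac{\gamma^\mu(\not q\,N_{ln}+\not p\,\bar N_{ln})\gamma^\nu\not k\;\left(g_{\mu\nu}-q_\mu q_\nu/m_W^2\right)}{(q^2-m_l^2)(q^2-m_W^2)(p^2-m_n^2)\,k^2(k^2-m_a^2)}\,\Gamma_d. \tag{7}
$$

Set $x=m_n^2$, $\ell=m_l^2$, $w=m_W^2$ and $z=m_a^2$. After the Dirac algebra and a Wick rotation, and with $s=q\cdot k$,

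$$
\Delta M_d=\frac{2}{v^2}\sum_{l,n}\int_{k,q}\frac{N_{ln}\left[(d-2)w-q^2\right]s+\bar N_{ln}\left[(d-2)w(s+k^2)-q^2s-2s^2+q^2k^2\right]}{\mathcal D}\,\Gamma_d, \tag{8}
$$

where $\mathcal D=(q^2+\ell)(q^2+w)(p^2+x)k^2(k^2+z)$.

### Double logarithm for arbitrary flavour structure

The integrals are evaluated in App. A. The double logarithms multiplying $N_{ln}$ and $\bar N_{ln}$ are $-(z+2x)/4$ and $(3w-2z-\ell)/4$, respectively, in units of $L^2/(16\pi^2)^2$. Inserting Eq. (3) and defining $\tau=L/32\pi^2$, we obtain

$$
\boxed{\ \Delta\bar\theta^{(2)}\doteq\frac{\tau^2}{f_a^2}\operatorname{Im}\operatorname{Tr}\left[\left(m_a^2D_u+\frac{v^2}{4}B_u\right)R_d\right]\ } \tag{9}
$$

with

$$
D_q=A_qZ_q-2Z_qA_q^\dagger,\qquad B_q=4A_qZ_q^2-2Z_q^2A_q^\dagger+3g^2Z_qA_q^\dagger. \tag{10}
$$

The $D_u$ term accounts for the known running [4] of the couplings in Eq. (5). It is negligible for $m_a\ll m_t$, and we drop it in the numerical results. The $B_u$ term is the new effect: it is proportional to neither $m_a^2$ nor $m_b^2$. App. B recovers all five coefficients in Eq. (10) from the renormalization group.

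### Complete mass dependence

For the products $X_d^{ij}$, the leading term in the CKM expansion is $N_{ln}$ with $x=m_t^2$ and $\ell=0$. In the $\overline{\rm MS}$ scheme with $\mu=\Lambda$, it gives (App. A)

$$
\Delta\bar\theta^{(2)}=-\frac{y_t^2\,\mathcal F}{(16\pi^2)^2}\sum_{i<j}\frac{m_j}{m_i}|V_{tj}|^2X_d^{ij},\qquad \mathcal F=\tfrac32\varphi(w)-\varphi(0)-w. \tag{11}
$$

The function $\varphi$ is given for arbitrary $m_a$ in Eq. (A5). For $m_a\ll m_W$, with $r=m_W^2/m_t^2$,

$$
\frac{\mathcal F}{m_t^2}=\frac{L^2}2+(1+3r)L+3\,\mathrm{Li}_2(1-r)-\frac{\pi^2}3+1+\frac72r-3r\ln r\;\simeq\;\frac{L^2}2+1.73L+2.57. \tag{12}
$$

This expression is finite at $m_a=0$. It is positive for all $L\ge0$, so it adds to the one-loop term.

The dominance of the second loop does not require a large logarithm. For $L=1$, the convention of Ref. [3], $y_t^2\mathcal F/16\pi^2\simeq700\ \text{GeV}^2$. The one-loop counterpart is $m_a^2+m_b^2\simeq42\ \text{GeV}^2$ at $m_a=5$ GeV.

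The single logarithm and the constant can be changed by loop-level matching conditions at $\Lambda$. The double logarithm cannot, and we base our bounds on it alone.

### QCD logarithms

The leading QCD logarithms are resummed in App. C. With Yukawa couplings evaluated at $\mu=m_t$, their effect is

$$
B_u\to4\eta_1A_uZ_u^2-2\eta_2Z_u^2A_u^\dagger+3\eta_3\,g^2Z_uA_u^\dagger, \tag{13}
$$

where $(\eta_1,\eta_2,\eta_3)=(0.93,\,0.42,\,0.56)$ for $\Lambda=10^6$ GeV. The down-type part of Eq. (5) then becomes

$$
\Delta\bar\theta\simeq-\frac1{16\pi^2}\sum_{i<j}\frac{m_j}{m_i}X_d^{ij}\left[(m_a^2+\hat m_j^2)L_j+|V_{tj}|^2\,\Omega_t\right],\qquad \Omega_t=\eta_1\frac{y_t^2m_t^2}{32\pi^2}L^2. \tag{14}
$$

## IV. Neutron EDM impact

We adopt the assumptions of Ref. [3]. There is no PQ symmetry, one product of couplings is considered at a time, and there are no cancellations against the boundary conditions at $\Lambda$. The limit $|d_n|<1.8\times10^{-26}\,e\,$cm [1] and the estimate $d_n=0.6(3)\times10^{-16}\,\bar\theta\ e\,$cm used there give $|\Delta\bar\theta|<3\times10^{-10}$.

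Our inputs are:

- $m_t(m_t)=163$ GeV, $m_b(m_t)=2.73$ GeV, $m_W=80.4$ GeV, $v=246$ GeV and $\alpha_s(m_t)=0.108$;
- $m_s/m_d=20$, $m_b/m_s=54$ and $m_t/m_c=273$, at a common scale;
- $|V_{td}|=0.0086$, $|V_{ts}|=0.041$, $|V_{cd}|=0.225$ and $|V_{cs}|=0.973$.

We take $\Lambda=10^6$ GeV, so that $L=17.4$. A larger cutoff strengthens the bounds. These values give

$$
\Omega_t=2.08\times10^4\ \text{GeV}^2,\qquad \hat m_b^2L_b\simeq160\ \text{GeV}^2. \tag{15}
$$

For $X_d^{13}$ and $X_d^{23}$, the two-loop term therefore dominates up to $m_a\simeq30$ GeV. The bounds are shown in Table I.

| | Quoted in [3], 5 GeV | One loop, 5 GeV | **This work, 5 GeV** | One loop, 1 GeV | **This work, 1 GeV** | **This work, $m_a\to0$** |
|---|---|---|---|---|---|---|
| $X_d^{13}$ | $1.1\times10^{-12}$ | $5.7\times10^{-14}$ | $2.0\times10^{-15}$ | $2.4\times10^{-13}$ | $2.1\times10^{-15}$ | $2.1\times10^{-15}$ |
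| $X_d^{23}$ | $2.3\times10^{-11}$ | $1.1\times10^{-12}$ | $4.1\times10^{-14}$ | $4.7\times10^{-12}$ | $4.2\times10^{-14}$ | $4.2\times10^{-14}$ |
| $X_d^{12}$ | $8.6\times10^{-11}$ | $3.9\times10^{-12}$ | $3.7\times10^{-12}$ | $8.6\times10^{-11}$ | $3.8\times10^{-11}$ | $6.8\times10^{-11}$ |

*Table I. Upper bounds on $|X_d^{ij}|$ in GeV$^{-2}$, for the indicated values of $m_a$. Ref. [3] sets its logarithm to one. The "one loop" columns re-evaluate Eq. (5) with our inputs and the full logarithm.*

The fair comparison is with the "one loop" columns. For $X_d^{13}$ and $X_d^{23}$ the gain is a factor of 28 at $m_a=5$ GeV and about 110 at $m_a=1$ GeV.

The subleading terms in Eq. (12) would increase the two-loop term by about 20%. We have not resummed the Yukawa and electroweak logarithms, whose expansion parameter is $y_t^2\tau\simeq0.05$. We expect them to matter less than the 50% hadronic uncertainty.

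### Couplings unconstrained at one loop

Eq. (5) vanishes if $C_Q$ is zero or proportional to the identity, but Eq. (9) does not. Consider a flavour-diagonal top coupling $c_t=(C_{u_R}-C_Q)^{33}$, for which $A_uZ_u=c_ty_t^2P_t$, and a right-handed $c$–$t$ coupling $C_{u_R}^{23}$. Eqs. (9) and (13) give

$$
\Delta\bar\theta\simeq\frac1{16\pi^2f_a^2}\left[\Omega'c_t\sum_{i<j}\frac{m_j}{m_i}\operatorname{Im}(V_{ti}^*V_{tj}C_{d_R}^{ji})+\Omega''\sum_{i<3}\frac{m_b}{m_i}\operatorname{Im}(V_{ci}^*V_{tb}C_{u_R}^{23}C_{d_R}^{3i})\right], \tag{16}
$$

where

$$
\begin{aligned}
\Omega'&=\frac{m_t^2L^2}{128\pi^2}\left[(4\eta_1-2\eta_2)y_t^2+3\eta_3g^2\right]=2.07\times10^4\ \text{GeV}^2,\\
\Omega''&=\frac{m_cm_tL^2}{128\pi^2}\left[4\eta_1y_t^2+3\eta_3g^2\right]=93\ \text{GeV}^2.
\end{aligned}\tag{17}
$$

The resulting bounds are in Table II. They apply even if the ALP couplings are real in the standard CKM convention, because $V_{td}$ supplies a large phase.

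| Combination | Bound on its imaginary part | Bound on the ALP couplings alone, for maximal phase |
|---|---|---|
| $V_{td}^*V_{tb}\,c_tC_{d_R}^{31}/f_a^2$ | $2.1\times10^{-15}$ | $2.5\times10^{-13}$ |
| $V_{ts}^*V_{tb}\,c_tC_{d_R}^{32}/f_a^2$ | $4.2\times10^{-14}$ | $1.0\times10^{-12}$ |
| $V_{td}^*V_{ts}\,c_tC_{d_R}^{21}/f_a^2$ | $1.1\times10^{-13}$ | $3.2\times10^{-10}$ |
| $V_{cd}^*V_{tb}\,C_{u_R}^{23}C_{d_R}^{31}/f_a^2$ | $4.7\times10^{-13}$ | $2.1\times10^{-12}$ |
| $V_{cs}^*V_{tb}\,C_{u_R}^{23}C_{d_R}^{32}/f_a^2$ | $9.4\times10^{-12}$ | $9.7\times10^{-12}$ |

*Table II. Upper bounds in GeV$^{-2}$ on combinations that do not shift $\bar\theta$ at one loop, for $m_a\ll m_t$.*

### ALPs below 1 GeV

The two-loop term is a local correction to $M_d$ generated at and above the weak scale. It therefore holds for arbitrarily small $m_a$.

A sub-GeV ALP is also exchanged at hadronic distances. We do not compute that effect, but its size can be estimated by power counting.

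- For $X_d^{13}$ and $X_d^{23}$, the virtual $b$ quark makes it a power correction to the one-loop term. That term is itself about 1% of the total.
- For $X_d^{12}$, each ALP vertex carries $m_s/f_a$. Dimensional analysis then gives a contribution of order $m_s\times1\ \text{GeV}\sim0.1\ \text{GeV}^2$ to the bracket in Eq. (14), compared with $|V_{ts}|^2\Omega_t=35\ \text{GeV}^2$.

The last column of Table I relies on these estimates. Rare meson decays can give stronger limits in this mass range, depending on the ALP lifetime and decay modes [13].

### Comparison with quark EDM contributions

The four-quark operator behind Eq. (14), $Q^{(1)}_{quqd}$, also mixes into dipoles. In the notation of App. B, $\dot C_{dG}^{rs}\supset-g_sC^{(1)}_{rpts}(Y_u^\dagger)_{pt}$, and the photon dipole follows from $g_s\to\frac23e$ [6]. Integrating twice with the source in Eq. (B1) gives $C_{dG}=g_s\tau^2\tilde Y_uY_u^\dagger\tilde Y_d/f_a^2$. Using $|\tilde d_d|=\sqrt2\,v\,|\operatorname{Im}C_{dG}^{11}|/g_s$, and without QCD resummation,

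$$
|\tilde d_d|=2\tau^2y_t^2m_b\,|X_d^{13}|,\qquad |d_d|=\tfrac23e\,|\tilde d_d|. \tag{18}
$$

The effect on the nEDM is more than four orders of magnitude smaller than that of Eq. (14). However, it survives in the presence of a PQ symmetry.

It is also unsuppressed by the ALP mass. For $\rho=m_b^2/m_a^2\ll1$, the one-loop cEDM [2,3] is $m_b|X_d^{13}|\,\rho\,(-2\ln\rho-3)/32\pi^2$. At $m_a=100$ GeV, Eq. (18) is larger by about two orders of magnitude.

## V. Generic scalar with CP-odd fermionic interactions

Eq. (8) does not use the shift symmetry. It applies to the general singlet $\phi$ of Ref. [3], with couplings $iv(\phi/\Lambda_\phi)\,\bar q_LK_qq_R+\text{h.c.}$, upon setting $\Gamma_q=-ivK_q/\Lambda_\phi$. Closed quark loops do not contribute for flavour off-diagonal $K_q$.

The diagram constrains products of an up-type and a down-type coupling, which are absent at one loop. For example, for $m_\phi\ll m_t$,

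$$
|\Delta\bar\theta|\simeq\frac{\eta_1L^2}{(16\pi^2)^2}\,\frac{m_t^3}{m_d}\,\frac{|\operatorname{Im}(K_u^{13}K_d^{31})|}{\Lambda_\phi^2}, \tag{19}
$$

with masses and couplings at $\mu=m_t$. With the inputs above, $|\operatorname{Im}(K_u^{13}K_d^{31})|/\Lambda_\phi^2<1.5\times10^{-17}\ \text{GeV}^{-2}$.

## VI. Discussion

For an ALP lighter than about 30 GeV, the leading contribution of the $d$–$b$ and $s$–$b$ couplings to $\bar\theta$ arises at two loops. Including it strengthens the corresponding nEDM bounds by up to two orders of magnitude and extends them below 1 GeV. It also shows that flavour-universal left-handed couplings do not protect $\bar\theta$: a diagonal top coupling and one right-handed down-type transition suffice to generate it.

The bounds of Ref. [3] on the three up-type products $X_u^{ij}$ are not parametrically improved. Their two-loop double logarithms are contained in Eq. (B8) and have no analogous enhancement. If a QCD axion is also present, it removes all shifts of $\bar\theta$ computed here, and the dipole moments in Eq. (18) remain.

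## Appendix A: Two-loop integrals

Each Euclidean loop integral in this appendix is multiplied by $16\pi^2$. Define

$$
J(a)=\int_k\frac1{k^2+a},\qquad G_m(a,b)=\int_{k,q}\frac{s^m}{(k^2+a)(q^2+b)(p^2+x)},
$$

so that $G_0=I(a,b,x)$ is the usual vacuum integral [14]. The identity $2s=(p^2+x)-(k^2+a)-(q^2+b)+(a+b-x)$ gives

$$
\begin{aligned}
2G_1&=J(a)J(b)-[J(a)+J(b)]J(x)+(a+b-x)I(a,b,x),\\
2G_2&=-[aJ(a)+bJ(b)]J(x)+(a+b-x)G_1.
\end{aligned}\tag{A1}
$$

Let $\Delta_a$ be the divided difference between $a=z$ and $a=0$, and $\Delta_b$ that between $b=w$ and $b=\ell$. Partial fractions reduce every integral $\langle n\rangle=\int_{k,q}n/\mathcal D$ in Eq. (8) to these functions.

The leading poles are $J(a)\to-a/\epsilon$ and $I\to-(a+b+x)/2\epsilon^2$. Hence $G_1\to-[a^2+b^2+2(a+b)x-x^2]/4\epsilon^2$, and the coefficients of $1/\epsilon^2$ are

$$
\begin{aligned}
\langle s\rangle&=\Delta_a\Delta_bG_1\to0, &\langle q^2s\rangle&=-\Delta_a\Delta_b(bG_1)\to\tfrac14(z+2x),\\
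\langle k^2\rangle&=-\Delta_bI(z,b,x)\to\tfrac12, &\langle q^2k^2\rangle&=\Delta_b[bI(z,b,x)]\to-\tfrac12(z+x+\ell+w),\\
\langle s^2\rangle&=\Delta_a\Delta_bG_2\to-\tfrac18(z+4x+\ell+w).
\end{aligned}\tag{A2}
$$

A two-loop term $c\,e^{2\epsilon L}/\epsilon^2$ must be accompanied by counterterm graphs $-2c\,e^{\epsilon L}/\epsilon^2$, so that $L/\epsilon$ cancels. Their sum contains $cL^2$. Eq. (A2) therefore gives the double logarithms used in Eq. (9).

For the finite parts at $\ell=0$ we use Ref. [15]. The $\overline{\rm MS}$-subtracted form of $2G_1$ is the function $f_{FFS}(a,b,x)$ of its Eq. (4.14). This is the first line of Eq. (A1) with $J(a)=a(\overline{\ln}\,a-1)$, where $\overline{\ln}\,a=\ln(a/\mu^2)$, and with the subtracted $I$ of its Eq. (2.19). Writing $I_0=I(0,b,x)$ and $J_b=J(b)$, its Eqs. (2.26) and (2.29) read

$$
I_0=(x-b)\Big[\mathrm{Li}_2\tfrac bx-\ln\tfrac xb\,\overline{\ln}(x-b)+\tfrac12\overline{\ln}^2x-\tfrac{\pi^2}6\Big]-\tfrac52(x+b)+2x\overline{\ln}\,x+2b\overline{\ln}\,b-x\,\overline{\ln}\,x\,\overline{\ln}\,b, \tag{A3}
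$$

$$
\begin{aligned}
I(a,b,x)=I_0+\frac{a}{(x-b)^2}\Big[&-(b+x)I_0-2J_bJ_x+(3b-x)J_b+(3x-b)J_x\\
&-(b+x)^2+(b-x)(J_x-J_b)\overline{\ln}\,a\Big]+\dots
\end{aligned}\tag{A4}
$$

Define

$$
\varphi(b)=\frac{f_{FFS}(0,b,x)-f_{FFS}(z,b,x)}{z}. \tag{A5}
$$

After subtraction, $\langle q^2s\rangle=\varphi(w)/2$ and $\langle s\rangle=[\varphi(0)-\varphi(w)]/2w$.

The integral $\langle s\rangle$ has no subdivergence. Its overall pole is $-1/2\epsilon$, as follows from $\int_kk^\mu/[k^4(k+q)^2]=-q^\mu/q^2$ at $d=4$. Thus $(d-2)\langle s\rangle\to2\langle s\rangle+1$, and the integral multiplying $N_{ln}$ in Eq. (8) equals $-\mathcal F$. This gives Eq. (11).

As $z\to0$, the $\overline{\ln}\,z$ terms cancel in Eq. (A5), leaving

$$
\varphi(b)=\frac{-2xI_0-2J_bJ_x+2bJ_b+2xJ_x-(b+x)^2}{x-b}.
$$

Substituting Eq. (A3),

$$
\varphi(rx)=x\left[L^2+2(1+r)L+2\,\mathrm{Li}_2(1-r)+2+3r-2r\ln r\right], \tag{A6}
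$$

from which Eq. (12) follows.

## Appendix B: Renormalization group derivation

This derivation is independent of Sec. III and does not expand in $Y_d$. We use the Warsaw basis and the potential $-m^2H^\dagger H+\frac\lambda2(H^\dagger H)^2$, so that $2m^2=\lambda v^2$. A dot denotes $16\pi^2\,d/d\ln\mu$. We write $\tilde Y_q=iA_qY_q$ and $C^{(1,8)}=C^{(1,8)}_{quqd}$, and $q'$ is the sector other than $q$.

ALP exchange generates the source terms [5]

$$
\begin{gathered}
f_a^2\dot C_{qH}\supset-2\tilde Y_qY_q^\dagger\tilde Y_q-\tfrac12\tilde Y_q\tilde Y_q^\dagger Y_q-\tfrac12Y_q\tilde Y_q^\dagger\tilde Y_q,\\
f_a^2\dot C_{Hud}\supset-\tilde Y_u^\dagger\tilde Y_d,\qquad f_a^2\dot C^{(1)}_{prst}\supset-2\tilde Y_u^{pr}\tilde Y_d^{st}.
\end{gathered}\tag{B1}
$$

There are also sources for $C_{Hq}^{(1,3)}$, $C_{Hu}$, $C_{Hd}$, $C_{qu}^{(1,8)}$ and $C_{qd}^{(1,8)}$. At this order they contribute only real terms to the trace in Eq. (4).

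The required operator mixing is [6]

$$
\begin{aligned}
\dot C_{dH}&\supset(3g^2-2Z_u-2\lambda)Y_uC_{Hud}-2\,\Xi[Y_u^\dagger Z_u]+\lambda\,\Xi[Y_u^\dagger],\\
\dot Y_d&\supset m^2\left(6C_{dH}-2Y_uC_{Hud}+\Xi[Y_u^\dagger]\right),\\
\Xi[W]_{rs}&\equiv\left(6C^{(1)}_{tprs}+C^{(1)}_{rpts}+\tfrac43C^{(8)}_{rpts}\right)W_{pt},
\end{aligned}\tag{B2}
$$

and likewise for $u\leftrightarrow d$. In terms of $E_q=C_{qH}Y_q^{-1}$, the self-mixing in Ref. [6] reads

$$
\dot E_q\supset(\gamma_H+6\lambda)E_q+\tfrac72E_qZ_q+\tfrac{11}2Z_qE_q+\tfrac32[E_q,Z_{q'}]-2Z_{q'}E_{q'}^\dagger-E_{q'}Z_{q'}, \tag{B3}
$$

up to multiples of the identity that have no pole. Here $\gamma_H=6\lambda+2T-\frac92g^2-\frac32g'^2$ and $T\simeq3\operatorname{Tr}(Z_u+Z_d)$. Since $E_qZ_q=C_{qH}Y_q^\dagger$, only the first term has a pole in its trace.

The quark masses are proportional to $Y_q-\frac{v^2}2C_{qH}$. In this combination, the $\lambda$ and $m^2$ terms of Eq. (B2) involving $C_{Hud}$ and $\Xi$ cancel. The term $6m^2C_{qH}$ cancels the explicit $6\lambda$ in Eq. (B3). Inserting the sources into the rest of Eq. (B2) gives

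$$
f_a^2\ddot E_d\supset-(3g^2-2Z_u)Z_uA_u^\dagger A_d-4A_uZ_u^2A_d=-B_uA_d, \tag{B4}
$$

up to a real multiple of $A_d$.

Now define $\mathcal I_q=\operatorname{Im}\operatorname{Tr}(C_QR_q)$ and $\mathcal J_q=\operatorname{Im}\operatorname{Tr}(C_QZ_qR_q)$. The first source in Eq. (B1) gives $f_a^2\operatorname{Im}\operatorname{Tr}\dot E_q=-2\mathcal J_q$. The $a^2$ vertex adds $2m_a^2\mathcal I_q/f_a^2$ to $\dot{\bar\theta}$. These two invariants run according to [4]

$$
\begin{gathered}
\dot C_Q=\tfrac12\{Z_u+Z_d,C_Q\}-R_uZ_u-R_dZ_d,\qquad \dot C_{q_R}=\{Y_q^\dagger Y_q,C_{q_R}\}-2Y_q^\dagger C_QY_q,\\
\dot Y_q=\left[\tfrac32(Z_q-Z_{q'})+\gamma_q\right]Y_q,
\end{gathered}\tag{B5}
$$

where $\gamma_{u,d}=T-8g_s^2-\frac94g^2-(\frac{17}{12},\frac5{12})g'^2$. Flavour-universal terms in the $\dot C$'s drop out of the invariants and are omitted. A trace has no pole if $R_q$ is followed by $Z_q$ or by $R_qZ_q$. Therefore

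$$
\dot{\mathcal I}_q\doteq\operatorname{Im}\operatorname{Tr}\left[(3C_QZ_q+D_{q'})R_q\right], \tag{B6}
$$

$$
\dot{\mathcal J}_q\doteq\operatorname{Im}\operatorname{Tr}\left[(6C_QZ_q^2+2\gamma_qC_QZ_q+D_{q'}Z_q-3C_QZ_qZ_{q'})R_q\right]. \tag{B7}
$$

Expanding around $\mu=\Lambda$ as $\Delta\bar\theta=-\tau\dot{\bar\theta}+\frac12\tau^2\ddot{\bar\theta}$, we find

$$
\begin{aligned}
f_a^2\Delta\bar\theta\doteq\sum_q\Big\{&-2\tau\left(m_a^2\mathcal I_q+\tfrac{v^2}2\mathcal J_q\right)\\
&+\tau^2\left[m_a^2\dot{\mathcal I}_q+\tfrac{v^2}2\big(\dot{\mathcal J}_q+\gamma_H\mathcal J_q\big)+\tfrac{v^2}4\operatorname{Im}\operatorname{Tr}(B_{q'}R_q)\right]\Big\}.
\end{aligned}\tag{B8}
$$

These are all the chirally enhanced leading logarithms between $\Lambda$ and the weak scale through two loops, for both sectors. The first line reproduces Eq. (5) over that range. For $q=d$ and $Z_d\to0$, the second line is exactly Eq. (9).

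## Appendix C: Leading QCD logarithms

We work at the lowest order in the Yukawa and electroweak couplings, and at all orders in $\alpha_sL$. Let $\sigma=\alpha_s(m_t)/\alpha_s(\mu)$. It is linear in $\ln\mu$ and runs from 1 to $S=1+7\alpha_s(m_t)L/4\pi$. Under QCD, $Y_q$, $\tilde Y_q$ and $C_{qH}$ scale as $\sigma^{-4/7}$, while $C_{Hud}$ does not run.

Split $(C^{(1)},C^{(8)})$ into parts that are even ($+$) and odd ($-$) under exchange of the two doublet flavour indices. They obey $\dot C=g_s^2\gamma_\pm C$, with [6]

$$
\gamma_+=\begin{pmatrix}-208/9&-64/27\\40/3&4/9\end{pmatrix},\qquad \gamma_-=\begin{pmatrix}-80/9&160/27\\8/3&92/9\end{pmatrix}. \tag{C1}
$$

Let $U^\pm$ evolve the coefficients from $\sigma_2$, where the source acts, down to $\sigma_1$, where they mix into $C_{dH}$. A unit source $\tilde Y_u^{pr}\tilde Y_d^{st}$ for $C^{(1)}$ becomes

$$
C^{(c)}_{prst}=\tfrac12(U^+_{c1}+U^-_{c1})\,\tilde Y_u^{pr}\tilde Y_d^{st}+\tfrac12(U^+_{c1}-U^-_{c1})\,\tilde Y_u^{sr}\tilde Y_d^{pt},\qquad c=1,8.
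$$

In $\Xi[W]$, only the structure $\tilde Y_uW\tilde Y_d$ contributes to $\bar\theta$. Its coefficient is

$$
h=\tfrac72U^+_{11}+\tfrac23U^+_{81}-\tfrac52U^-_{11}+\tfrac23U^-_{81}=\sum_{n=1}^4w_n\left(\frac{\sigma_2}{\sigma_1}\right)^{a_n}. \tag{C2}
$$

Diagonalizing Eq. (C1) gives

$$
a_{1,2}=\frac{17\pm\sqrt{241}}{21},\quad w_{1,2}=\frac74\pm\frac{97}{4\sqrt{241}},\qquad a_{3,4}=\frac{-1\pm\sqrt{241}}{21},\quad w_{3,4}=-\frac54\mp\frac{77}{4\sqrt{241}}.
$$

The sources scale as $\sigma_2^{-8/7}$. The mixing into $E_d$ scales as $\sigma_1^{-8/7}$ for the Yukawa terms and is constant for the $g^2$ term. Hence

$$
\eta_{1,2,3}=\frac2{(S-1)^2}\int_1^Sd\sigma_1\int_{\sigma_1}^Sd\sigma_2\ \sigma_2^{-8/7}\times\left\{\sigma_1^{-8/7}h,\ \ \sigma_1^{-8/7},\ \ 1\right\}. \tag{C3}
$$

The integrals are elementary:

$$
\begin{aligned}
\eta_1&=\frac{2}{(S-1)^2}\sum_n\frac{w_n}{a_n-\frac17}\left[\frac{S^{a_n-1/7}-S^{-2/7}}{a_n+\frac17}-\frac72\left(1-S^{-2/7}\right)\right],\\
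\eta_2&=\left[\frac{7(1-S^{-1/7})}{S-1}\right]^2,\qquad
\eta_3=\frac{2}{(S-1)^2}\left[\frac76\left(S^{6/7}-1\right)-7\left(1-S^{-1/7}\right)\right].
\end{aligned}\tag{C4}
$$

For $\Lambda=10^6$ GeV, $S=2.05$, which gives the values quoted below Eq. (13).
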